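# Poissonian pair correlation for the powers of $n^{1/d}$, and an Elkies–McMullen theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $d\ge3$ the sequence $(n^{1/d},n^{2/d},\ldots,n^{(d-1)/d})$ modulo one has Poissonian pair correlation on the torus of dimension $d-1$. We also determine its full local statistics. These are not Poissonian, and are given by a random affine image of an explicit periodic subset of $\mathbb R^d$. This extends to all dimensions the theorems on $\sqrt n$ modulo one of Elkies and McMullen and of El-Baz, Marklof and Vinogradov. The connection with lattices comes from Newton's identities, and an escape of mass estimate gives convergence of moments in the optimal range.

## 1. Introduction

Few explicit sequences modulo one are known to behave randomly on the scale of their mean spacing, and almost all known examples are one-dimensional. In this paper we give an elementary example on the torus $\mathbb T^{d-1}=\mathbb R^{d-1}/\mathbb Z^{d-1}$ for every $d\ge3$. Fix a rational number $\alpha>0$ and a real number $\beta\ge0$, and put
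$$
\theta_n=(\alpha n+\beta)^{1/d},\qquad \mathbf x_n=(\theta_n,\theta_n^2,\ldots,\theta_n^{d-1}).\tag{1.1}
$$
The simplest case is $(n^{1/3},n^{2/3})$ on $\mathbb T^2$.

A *test set* is a bounded Borel set $D\subset\mathbb R^{d-1}$ whose boundary has measure zero. The mean spacing of $N$ points on $\mathbb T^{d-1}$ is $\delta=N^{-1/(d-1)}$, and the *pair correlation function* is
$$
R_N^2(D)=\frac1N\#\{(m,n): m,n\le N,\ m\ne n,\ \mathbf x_n-\mathbf x_m\in\delta D+\mathbb Z^{d-1}\}.
$$
It is called *Poissonian* if $R_N^2(D)\to\operatorname{vol}D$ for every test set, as happens almost surely for independent uniform points. Cubes give the definition in [8], and balls give that in [15].

**Theorem 1.1.** *Let $d\ge3$, $\alpha\in\mathbb Q_{>0}$ and $\beta\ge0$. Then the sequence (1.1) has Poissonian pair correlation on $\mathbb T^{d-1}$.*

No Diophantine condition on $\beta$ is required, and no terms have to be removed.

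Larcher and Stockinger [13, Problem 3] asked for further explicit sequences on the torus with Poissonian pair correlation. On tori of dimension at least two, the earlier positive results known to us hold almost surely, either for random dilates [8, 1] or for random perturbations [21]. The Kronecker, Halton and Niederreiter sequences do not have the property [8, 9]. The closest deterministic result is due to Kim and Marklof [10] and concerns directions of affine lattice vectors on the sphere. To our knowledge, Theorem 1.1 gives the first explicit sequences of fractional parts with Poissonian pair correlation in dimension two or more. It does not address sequences of the special form $a_n\boldsymbol\alpha$, which are also asked for in [13].

In dimension one, Elkies and McMullen [6] discovered that $\sqrt n$ has a limiting gap distribution which is not exponential, and expressed it through random affine lattices in the plane. Later treatments include [2, 19]. El-Baz, Marklof and Vinogradov [5] showed that the pair correlation is nevertheless Poissonian once the perfect squares are removed. Other fractional powers are expected to have Poisson statistics of all orders. Their pair correlation is known to be Poissonian for exponents below $14/41$ by Lutsko, Sourmelidis and Technau [14], below $43/117$ by Radziwiłł and Shubin [18], and below $77/208$ by Wang [23].

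The square root thus appeared to be an isolated exception. We show that it is the case $d=2$ of an infinite family. All local statistics of (1.1) converge in distribution, and the limits come from the space of affine lattices in $\mathbb R^d$. In particular the nearest neighbour distances have a limit law with a heavy tail. This structure is a property of the $d-1$ coordinates taken together, and we make no claim about the fine-scale statistics of a single coordinate.

Section 2 states the limit theorems. Section 3 contains the main new ingredient, an exact linearisation of (1.1), and Section 4 turns it into a lattice point problem. Sections 5 and 6 prove the required escape of mass and equidistribution statements. The limit law is studied in Section 7, and Sections 8 and 9 complete the proofs. The route from equidistribution through moments to pair correlation is that of [4, 5, 10].

## 2. Limit distribution and moments

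For a test set $D$ and $\mathbf x\in\mathbb T^{d-1}$, let
$$
\mathcal N_N(D,\mathbf x)=\#\{n\le N:\mathbf x_n\in\mathbf x+\delta D+\mathbb Z^{d-1}\}.
$$
Throughout, $d,\alpha,\beta$ are as in Theorem 1.1. Implied constants may depend on them, and on test sets and test functions that are held fixed.

**Theorem 2.1.** *For any test sets $\underline D=(D_1,\ldots,D_m)$ there is a probability distribution $E(\cdot,\underline D)$ on $\mathbb Z_{\ge0}^m$ with the following property. For every absolutely continuous probability measure $\lambda$ on $\mathbb T^{d-1}$ and every $\underline r\in\mathbb Z_{\ge0}^m$,*
$$
\lim_{N\to\infty}\lambda\{\mathbf x:\mathcal N_N(D_j,\mathbf x)=r_j\text{ for all }j\}=E(\underline r,\underline D).
$$

The limit is given explicitly by (4.4). It has the following properties, proved in Section 7.

- (a) It does not depend on $\lambda$ or $\beta$.
- (b) $\sum_r rE(r,D)=\operatorname{vol}D$.
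- (c) $\sum_{\underline r} r_1r_2E(\underline r,(D_1,D_2))=\operatorname{vol}D_1\operatorname{vol}D_2+\operatorname{vol}(D_1\cap D_2)$.
- (d) If $\operatorname{vol}D>0$, then $\sum_{r\ge R}E(r,D)\asymp R^{-d-1}$ for $R\ge1$.

By (b) and (c), the first two moments are those of a Poisson process. By (d), the distribution is not Poisson.

**Theorem 2.2.** *Suppose that $\lambda$ has bounded density, and let $\eta_1,\ldots,\eta_m>0$ satisfy $\eta_1+\cdots+\eta_m<d$. Then*
$$
\lim_{N\to\infty}\int\prod_{j=1}^m\mathcal N_N(D_j,\mathbf x)^{\eta_j}\,d\lambda(\mathbf x)=\sum_{\underline r}r_1^{\eta_1}\cdots r_m^{\eta_m}E(\underline r,\underline D).
$$

The range is optimal. Take $\alpha=1$, $\beta=0$ and $\operatorname{vol}D>0$. The perfect $d$-th powers give $\mathcal N_N(D,\mathbf x)\ge\lfloor N^{1/d}\rfloor$ on the set $-\delta D$, which has measure $N^{-1}\operatorname{vol}D$. Hence
$$
\liminf_{N\to\infty}\int\mathcal N_N(D,\mathbf x)^d\,d\mathbf x\ge\operatorname{vol}D+\sum_r r^dE(r,D),
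$$
and the last sum is finite by (d).

Since $d>2$, Theorem 2.2 and (c) give the following.

**Corollary 2.3.** *For any test sets $D_1,D_2$,*
$$
\lim_{N\to\infty}\int_{\mathbb T^{d-1}}\mathcal N_N(D_1,\mathbf x)\,\mathcal N_N(D_2,\mathbf x)\,d\mathbf x=\operatorname{vol}D_1\operatorname{vol}D_2+\operatorname{vol}(D_1\cap D_2).
$$

Theorem 1.1 will be deduced from this corollary. We also obtain an analogue of the gap distribution. Let $\sigma_{n,N}$ be the Euclidean distance on $\mathbb T^{d-1}$ from $\mathbf x_n$ to the nearest $\mathbf x_m$ with $m\le N$ and $m\ne n$.

**Corollary 2.4.** *For every $s>0$ the limit*
$$
P(s)=\lim_{N\to\infty}\frac1N\#\{n\le N:\sigma_{n,N}>s\delta\}
$$
*exists. The function $P$ is continuous, and $P(s)\gg s^{-(2d-1)}$ for $s\ge1$.*

For independent points the limit would be $\exp(-cs^{d-1})$, where $c$ is the volume of the unit ball.

## 3. Newton's identities

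We compute in $\mathbb R[z]/(z^{d+1})$, and identify $\mathbf p\in\mathbb R^d$ with $p_1z+\cdots+p_dz^d$. Define $W:\mathbb R^d\to\mathbb R^d$ by
$$
W(\mathbf l)=1-\exp\Big(-\sum_{j=1}^d\frac{l_jz^j}{j}\Big).
$$
Up to signs, this is the classical map from power sums to elementary symmetric functions. Its $j$-th component is $l_j/j$ plus a rational polynomial in $l_1,\ldots,l_{j-1}$. Thus $W$ is a bijection, and both $W$ and $W^{-1}$ are polynomial maps with rational coefficients. Put
$$
\mathcal P=W(\mathbb Z^{d-1}\times\alpha\mathbb Z).
$$

**Lemma 3.1.** *There is $q\in\mathbb N$ such that $\mathcal P\subset q^{-1}\mathbb Z^d$ and $\mathcal P+q\mathbb Z^d=\mathcal P$. The density of $\mathcal P$ is $\nu=d!/\alpha$.*

*Proof.* Since $\alpha$ and the coefficients of $W$ are rational, $\mathcal P\subset q_0^{-1}\mathbb Z^d$ for some $q_0\in\mathbb N$. For $\mathbf m\in\mathbb Z^d$, we have $\mathbf m/q_0\in\mathcal P$ if and only if
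$$
W^{-1}(\mathbf m/q_0)\operatorname{diag}(1,\ldots,1,\alpha^{-1})\in\mathbb Z^d.
$$
The left side is a rational polynomial in $\mathbf m$. If $q_1$ is a common denominator of its coefficients, the condition depends only on $\mathbf m\bmod q_1$. Take $q=q_0q_1$.

When the first $j-1$ coordinates of a point of $\mathcal P$ are fixed, the $j$-th runs over a translate of $j^{-1}\mathbb Z$ if $j<d$, and of $\alpha d^{-1}\mathbb Z$ if $j=d$. This gives the density. ∎

For example, if $d=3$ and $\alpha=1$, then
$$
\mathcal P=\{(m,\tfrac r2,\tfrac s6):m,r,s\in\mathbb Z,\ s\equiv mr\bmod2\}.
$$
For $d=2$ the same definition would give the lattice $\mathbb Z\times\frac12\mathbb Z$.

Given $\mathbf y\in\mathbb R^{d-1}$, define $a_1,\ldots,a_d$ by
$$
A_{\mathbf y}(z)=\exp\Big(\sum_{j=1}^{d-1}\frac{y_jz^j}{j}+\frac{\beta z^d}{d}\Big)=1+a_1z+\cdots+a_dz^d.
$$
The map $\mathbf y\mapsto\mathbf a(\mathbf y)=(a_1,\ldots,a_{d-1})$ is a triangular polynomial bijection of $\mathbb R^{d-1}$, with constant Jacobian determinant $1/(d-1)!$. Comparing the coefficients of $z^d$ in $\log A_{\mathbf y}$ shows that $a_d=\varphi(\mathbf a)$ for a polynomial
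$$
\varphi(\mathbf a)=\frac{(-1)^d}{d}a_1^d+(\text{terms of total degree less than }d).\tag{3.1}
$$
We write $\boldsymbol\xi(\mathbf a)=(a_1,\ldots,a_{d-1},\varphi(\mathbf a))$.

**Lemma 3.2.** *Let $\theta\in\mathbb R$, $\mathbf l\in\mathbb R^d$, $\mathbf y\in\mathbb R^{d-1}$ and $\mathbf a=\mathbf a(\mathbf y)$. Then*
$$
(\theta,\theta^2,\ldots,\theta^d)=\mathbf l+(\mathbf y,\beta)\quad\Longleftrightarrow\quad W(\mathbf l)=\theta\,(1,\mathbf a)-\boldsymbol\xi(\mathbf a).
$$

*Proof.* We have $\exp(-\sum_{j\le d}\theta^jz^j/j)=1-\theta z$. The first equation is therefore equivalent to $1-W(\mathbf l)=(1-\theta z)A_{\mathbf y}(z)$. Now compare coefficients. ∎

The second equation is linear in $\theta$. So the terms $\mathbf x_n$ that are close to $\mathbf y$ modulo one correspond to points of the periodic set $\mathcal P$ that are close to a straight line.

## 4. Cones and the space of affine lattices

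Let $G=\mathrm{SL}(d,\mathbb R)$. The group $G'=G\ltimes\mathbb R^d$ acts on row vectors from the right by $\mathbf p(M,\mathbf b)=\mathbf pM+\mathbf b$. We write $M$ for $(M,0)$. Put
$$
\Gamma=\{\gamma\in\mathrm{SL}(d,\mathbb Z):\gamma\equiv1\bmod q^2\},\qquad\Gamma'=\Gamma\ltimes q\mathbb Z^d.
$$
Let $m_X$ and $m_{X'}$ be the invariant probability measures on $X=\Gamma\backslash G$ and $X'=\Gamma'\backslash G'$. In the coordinates $(1,\boldsymbol\xi)M$, the space $X'$ is a bundle over $X$ with fibre $\mathbb R^d/q\mathbb Z^d$, and $m_{X'}$ is uniform on the fibres.

By Lemma 3.1, $\Gamma'$ preserves $\mathcal P$. Hence for bounded Borel sets $\mathfrak B\subset\mathbb R^d$,
$$
\mathcal N(g,\mathfrak B)=\#(\mathcal Pg\cap\mathfrak B)
$$
is a function on $X'$. For every $M\in G$,
$$
q^{-d}\int_{[0,q)^d}\mathcal N((1,\boldsymbol\xi)M,\mathfrak B)\,d\boldsymbol\xi=\nu\operatorname{vol}\mathfrak B.\tag{4.1}
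$$

Let $\Delta(M)$ be the maximum of $1/\det L$ over the non-zero subgroups $L\subset\mathbb Z^dM$, where $\det L$ is the covolume of $L$ in its span. This is a continuous function on $X$. It is unchanged if $\mathbb Z^dM$ is replaced by its dual $M^{-1}\mathbb Z^d$, whose elements we write as columns. A ball of radius $r\ge1$ contains $O(r^d\Delta(M))$ points of any translate of either lattice; see [20, Lemma 2] or [7, Lemma 3.1]. In particular,
$$
\mathcal N((1,\boldsymbol\xi)M,\mathfrak B)\ll_{\mathfrak B}\Delta(M).\tag{4.2}
$$

With $\kappa=(\alpha/(d-1)!)^{1/(d-1)}$, define
$$
\Psi(\tau,\mathbf w)=\tau(1,\kappa\mathbf w),\qquad\mathfrak C(D)=\Psi((0,1]\times D).\tag{4.3}
$$
The cone $\mathfrak C(D)$ has boundary of measure zero, and $\nu\operatorname{vol}\mathfrak C(D)=\operatorname{vol}D$. The limit in Theorem 2.1 will be
$$
E(\underline r,\underline D)=m_{X'}\{g:\mathcal N(g,\mathfrak C(D_j))=r_j\text{ for all }j\}.\tag{4.4}
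$$
With $\mathcal P$ replaced by a lattice, this is the law found by Marklof and Strömbergsson [16] for directions in an irrationally shifted lattice.

For $T\ge1$, put $K=T^{1/(d-1)}$ and
$$
u(\mathbf b)=\begin{pmatrix}1&\mathbf b\\0&1_{d-1}\end{pmatrix},\qquad M_T(\mathbf a)=u(-\mathbf a)\operatorname{diag}(T^{-1},K,\ldots,K).
$$
Let $J(\mathbf x)$ be the Jacobian matrix of $\mathbf a(\mathbf x)$, acting on rows. Set
$$
h(\mathbf x)=\begin{pmatrix}1&0\\0&\kappa\alpha^{-1/(d-1)}J(\mathbf x)^{-1}\end{pmatrix}\in G.
$$
Finally, for $\mathbf x\in[0,1]^{d-1}$, let
$$
g_N(\mathbf x)=(1,\boldsymbol\xi(\mathbf a))\,M_T(\mathbf a)\,h(\mathbf x),\qquad\text{where }\mathbf a=\mathbf a(\mathbf x),\quad T=(\alpha N)^{1/d}.
$$
We write $\partial_\epsilon\mathfrak C$ for the closed $\epsilon$-neighbourhood of the boundary of $\mathfrak C$.

**Lemma 4.1.** *Let $D$ be a test set, $\mathfrak C=\mathfrak C(D)$ and $\epsilon>0$. For all sufficiently large $N$ and all $\mathbf x\in[0,1]^{d-1}$,*
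$$
\mathcal N(g_N(\mathbf x),\mathfrak C\setminus\partial_\epsilon\mathfrak C)\le\mathcal N_N(D,\mathbf x)\le\mathcal N(g_N(\mathbf x),\mathfrak C\cup\partial_\epsilon\mathfrak C).
$$

*Proof.* Write $\mathbf a=\mathbf a(\mathbf x)$ and $\mathbf a'=\mathbf a(\mathbf x+\delta\mathbf w)$, and consider the continuous map
$$
\Psi_{N,\mathbf x}(\tau,\mathbf w)=\big(T\tau(1,\mathbf a')-\boldsymbol\xi(\mathbf a')\big)\,g_N(\mathbf x).
$$
For bounded $(\tau,\mathbf w)$ we have $\boldsymbol\xi(\mathbf a)-\boldsymbol\xi(\mathbf a')=O(\delta)$ and
$$
(1,\mathbf a')u(-\mathbf a)=(1,\mathbf a'-\mathbf a)=(1,\delta\mathbf wJ(\mathbf x)+O(\delta^2)).
$$
Since $TK\delta=\alpha^{1/(d-1)}$, it follows that
$$
\Psi_{N,\mathbf x}=\Psi+O(T^{-1})\tag{4.5}
$$
on bounded sets, uniformly in $\mathbf x$.

Suppose that $n$ is counted by $\mathcal N_N(D,\mathbf x)$. Then $\mathbf x_n=\mathbf l'+\mathbf x+\delta\mathbf w$ with $\mathbf l'\in\mathbb Z^{d-1}$ and $\mathbf w\in D$. By Lemma 3.2, the point $\mathbf p=W(\mathbf l',\alpha n)\in\mathcal P$ satisfies
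$$
\mathbf pg_N(\mathbf x)=\Psi_{N,\mathbf x}(\theta_n/T,\mathbf w).
$$
As $0<\theta_n/T\le1+O(N^{-1})$, this lies within $O(T^{-1})$ of $\mathfrak C$. Since $\mathbf p$ determines $n$, the upper bound follows.

For the lower bound, note that $\Psi$ is a diffeomorphism of the half-space $\tau>0$, and that $\Psi^{-1}(\mathfrak C\setminus\partial_\epsilon\mathfrak C)$ lies in a compact subset of $(0,1)\times\operatorname{int}D$. Suppose that $\mathbf p\in\mathcal P$ and $\mathbf pg_N(\mathbf x)=\Psi(\zeta_0)$, with $\zeta_0$ in this compact set. By (4.5), the map
$$
\zeta\mapsto\zeta_0+\zeta-\Psi^{-1}(\Psi_{N,\mathbf x}(\zeta))
$$
sends a closed ball of radius $O(T^{-1})$ about $\zeta_0$ into itself. By Brouwer's theorem it has a fixed point $(\tau,\mathbf w)$, and then $\mathbf pg_N(\mathbf x)=\Psi_{N,\mathbf x}(\tau,\mathbf w)$.

Write $\mathbf p=W(\mathbf l',\alpha n)$ with $\mathbf l'\in\mathbb Z^{d-1}$ and $n\in\mathbb Z$. Lemma 3.2 gives $(T\tau)^d=\alpha n+\beta$. For large $N$ we have $\mathbf w\in D$, and $\tau$ is bounded away from $0$ and $1$, so $1\le n\le N$. The same lemma gives $\mathbf x_n=\mathbf l'+\mathbf x+\delta\mathbf w$, so $n$ is counted. Once $\delta D$ has diameter less than one, $n$ determines $\mathbf l'$ and hence $\mathbf p$. ∎

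## 5. Escape of mass

Kim and Marklof [10, Proposition 5.1] controlled all moments of order less than $d$ along expanding horospheres by counting tuples of short dual vectors. We use the following endpoint form of their estimate. Counting sublattices in place of tuples gives a short proof.

**Proposition 5.1.** *Uniformly for $T,R\ge1$,*
$$
\operatorname{vol}\{\mathbf a\in\mathbb T^{d-1}:\Delta(M_T(\mathbf a))>R\}\ll R^{-d}.
$$

*Proof.* For a column $\mathbf k=(k_1,\mathbf k')$ we have
$$
M_T(\mathbf a)^{-1}\mathbf k=\big(T(k_1+\mathbf a\mathbf k'),\,K^{-1}\mathbf k'\big).\tag{5.1}
$$
Suppose that a subgroup of $\mathbb Z^d$ of rank $s$ has image of determinant less than $R^{-1}$ under this map. The projection $\mathbf k\mapsto\mathbf k'$ is injective on the subgroup, since otherwise the determinant would be at least $TK^{-(s-1)}\ge1$.

The subgroup is therefore a graph over a subgroup $L\subset\mathbb Z^{d-1}$ of rank $s\le d-1$. Let $\ell$ be the linear form on the span of $L$ given by $\ell(\mathbf k')=k_1+\mathbf a\mathbf k'$. Since $TK=K^d$, the image has determinant
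$$
K^{-s}\det L\,\big(1+K^{2d}\|\ell\|^2\big)^{1/2}.
$$
Consequently
$$
\det L<\frac{K^s}{R},\qquad\|\ell\|<\frac{K^{s-d}}{R\det L}.
$$

Now $\ell$ is congruent to the restriction of $\mathbf a$ modulo the dual lattice $L^*$. The restriction map $\mathbb T^{d-1}\to\operatorname{Hom}(L,\mathbb R/\mathbb Z)$ is a surjective homomorphism, and its target is a torus of volume $1/\det L$. For fixed $L$, the set of $\mathbf a$ for which such an $\ell$ exists thus has measure
$$
\ll R^{-s}K^{s(s-d)}(\det L)^{1-s}.
$$

The number of subgroups $L\subset\mathbb Z^{d-1}$ of rank $s$ with $\det L\le Y$ is $O(Y^{d-1})$. This is a theorem of Schmidt [20]; for $s=d-1$ it follows from Hermite normal form. As $s<d$, dyadic summation gives
$$
\sum_{\det L<Y}(\det L)^{1-s}\ll Y^{d-s}.
$$
The total contribution of rank $s$ is therefore
$$
\ll R^{-s}K^{s(s-d)}(K^s/R)^{d-s}=R^{-d}.\qquad∎
$$

## 6. Equidistribution of a non-linear section

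We use two standard facts.

**(H)** If $\mathbf a$ has an absolutely continuous law, then the law of $\Gamma M_T(\mathbf a)$ converges weakly to $m_X$ as $T\to\infty$. This is the equidistribution of expanding horospheres, a consequence of mixing [11, §2.2].

**(M)** Let $H=\mathrm{SL}(r,\mathbb R)\ltimes\mathbb R^r$ with $r\ge2$. A one-parameter subgroup of $H$ with unbounded image in $\mathrm{SL}(r,\mathbb R)$ acts ergodically on the quotient of $H$ by any lattice. This follows from the Mautner phenomenon [17].

**Proposition 6.1.** *If $\mathbf a\in\mathbb R^{d-1}$ has an absolutely continuous law, then the law $\mu_T$ of $\Gamma'(1,\boldsymbol\xi(\mathbf a))M_T(\mathbf a)$ converges weakly to $m_{X'}$ as $T\to\infty$.*

Statements of this kind were derived from Ratner's theorem in [6] for $d=2$, and by Dettmann, Marklof and Strömbergsson [3] in general dimension. For our section and $d\ge3$ there is a direct argument, which applies equally to the congruence cover needed here.

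*Proof.* We may assume that $\mathbf a$ has a density $\psi\in C_c^\infty(\mathbb R^{d-1})$. By (H) and compactness of the fibres, the measures $\mu_T$ are tight. Let $\mu$ be a limit point. It projects to $m_X$, and we must show that it is uniform on the fibres.

*Step 1: invariance.* Fix $\mathbf b$ and put $\mathbf a^*=\mathbf a-K^{-d}\mathbf b$. Then $M_T(\mathbf a)u(\mathbf b)=M_T(\mathbf a^*)$, and hence
$$
(1,\boldsymbol\xi(\mathbf a))M_T(\mathbf a)\,u(\mathbf b)=(1,\boldsymbol\xi(\mathbf a^*))M_T(\mathbf a^*)\,(1,\mathbf y),
$$
where $\mathbf y=(\boldsymbol\xi(\mathbf a)-\boldsymbol\xi(\mathbf a^*))M_T(\mathbf a^*)=O(K^{1-d})$. Changing variables from $\mathbf a$ to $\mathbf a^*$ shows that $\mu$ is invariant under the group $U=\{u(\mathbf b)\}$.

*Step 2: Fourier coefficients.* Let $\mu_M$ be the conditional law of $\boldsymbol\xi\in\mathbb R^d/q\mathbb Z^d$ over $M\in G$. For a column $\mathbf k\in q^{-1}\mathbb Z^d$, put
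$$
c(\mathbf k,M)=\int e^{2\pi i\boldsymbol\xi\mathbf k}\,d\mu_M(\boldsymbol\xi).
$$
For $\gamma\in\Gamma$ and $u\in U$ we have, almost everywhere,
$$
c(\gamma\mathbf k,\gamma M)=c(\mathbf k,M)=c(\mathbf k,Mu).\tag{6.1}
$$

Fix $\mathbf k_0\ne0$ in $q^{-1}\mathbb Z^d$. Its stabiliser $H$ in $G$ is isomorphic to $\mathrm{SL}(d-1,\mathbb R)\ltimes\mathbb R^{d-1}$, and $\Gamma_0=\Gamma\cap H$ is a lattice in $H$. After a change on a null set, $c(\mathbf k_0,\cdot)$ is a $U$-invariant function on $\Gamma_0\backslash G$.

Take $M$ such that $\mathbf v=M^{-1}\mathbf k_0=(v_1,\mathbf v')$ has $\mathbf v'\ne0$. Because $d\ge3$, there is $\mathbf b\ne0$ with $\mathbf b\mathbf v'=0$. The group $\{u(t\mathbf b)\}_{t\in\mathbb R}$ fixes $\mathbf v$. It acts on $\mathbb R^d/\mathbb R\mathbf v$ as a non-trivial unipotent group, since $\mathbf v'\ne0$. By (M), the subgroup $\{Mu(t\mathbf b)M^{-1}\}$ of $H$ is ergodic on $\Gamma_0\backslash H$. It preserves the function $h\mapsto c(\mathbf k_0,hM)$, which is therefore constant almost everywhere.

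Thus $c(\mathbf k_0,M)$ depends only on $M^{-1}\mathbf k_0$. By (6.1), there is a bounded measurable function $c_0$ on $\mathbb R^d$ such that
$$
c(\mathbf k,M)=c_0(M^{-1}\mathbf k)\qquad\text{for }\mathbf k\in\Gamma\mathbf k_0\text{ and almost every }M.
$$

*Step 3: the function $c_0$ vanishes.* Let $\phi$ be continuous with compact support in $\{\mathbf v:v_d\ne0\}$. Define a continuous function on $X'$ by
$$
F((1,\boldsymbol\xi)M)=\sum_{\mathbf k\in\Gamma\mathbf k_0}\phi(M^{-1}\mathbf k)\,e^{2\pi i\boldsymbol\xi\mathbf k}.
$$
We have $|F|\ll\Delta$, and $\int\Delta^2\,d\mu_T$ is bounded by Proposition 5.1. So $\int F\,d\mu_T\to\int F\,d\mu$ along our subsequence. Unfolding gives
$$
\int F\,d\mu=\int_X\sum_{\mathbf k\in\Gamma\mathbf k_0}(\phi c_0)(M^{-1}\mathbf k)\,dm_X(M)=C\int_{\mathbb R^d}\phi\,c_0\tag{6.2}
$$
with a constant $C>0$.

On the other hand, by (5.1),
$$
\int F\,d\mu_T=\sum_{\mathbf k\in\Gamma\mathbf k_0}\int\psi(\mathbf a)\,\phi\big(T(k_1+\mathbf a\mathbf k'),K^{-1}\mathbf k'\big)\,e^{2\pi i\boldsymbol\xi(\mathbf a)\mathbf k}\,d\mathbf a.
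$$
A non-zero term has $\|\mathbf k\|\ll K$ and $|k_d|\asymp K$, so there are $O(K^d)$ of them. In each, replace the variable $a_{d-1}$ by $t=k_1+\mathbf a\mathbf k'$. The Jacobian is $|k_d|^{-1}$. The factor $\phi$ now depends only on $t$, and restricts it to $|t|\ll T^{-1}$.

Since $d\ge3$, the variable $a_1$ remains. Hold the other variables fixed, so that $a_{d-1}$ is an affine function of $a_1$ with bounded slope. By (3.1), the phase $\boldsymbol\xi(\mathbf a)\mathbf k$ is a polynomial in $a_1$ whose $d$-th derivative is $\pm(d-1)!\,k_d$. The amplitude $\psi$ has bounded variation along this line, uniformly in all parameters. Van der Corput's lemma [22, Chapter VIII, §1.2] bounds the integral over $a_1$ by $O(K^{-1/d})$. Hence
$$
\int F\,d\mu_T\ll K^d\cdot K^{-1}T^{-1}\cdot K^{-1/d}=K^{-1/d}.
$$

By (6.2), $c_0=0$ almost everywhere. As $\mathbf k_0$ was arbitrary, almost every $\mu_M$ is uniform. ∎

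## 7. Properties of the limit distribution

Property (a) is clear from (4.4), since neither $\mathcal P$ nor the cones involve $\lambda$ or $\beta$. Property (b) follows from (4.1).

The set $\{\Delta>R\}$ is open, so Proposition 5.1 and (H) give
$$
m_X\{\Delta>R\}\ll R^{-d}.\tag{7.1}
$$
In particular $\Delta$ is integrable. The next statement is a form of Siegel's mean value formula. For affine lattices it appears in [4, 10].

**Proposition 7.1.** *For Borel functions $F\ge0$ on $\mathbb R^d\times\mathbb R^d$,*
$$
\int_{X'}\sum_{\substack{\mathbf p,\mathbf p'\in\mathcal P\\\mathbf p\ne\mathbf p'}}F(\mathbf pg,\mathbf p'g)\,dm_{X'}(g)=\nu^2\iint F.
$$

*Proof.* For $\mathbf m\in q^{-1}\mathbb Z^d$, let $\omega(\mathbf m)$ be the density of $\mathcal P\cap(\mathcal P-\mathbf m)$. This weight is $\Gamma$-invariant and $q\mathbb Z^d$-periodic, and its sum over a period is $q^d\nu^2$. Put $f(\mathbf v)=\int F(\mathbf y,\mathbf y+\mathbf v)\,d\mathbf y$. Integrating over the fibre turns the left side into
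$$
\int_X\sum_{\mathbf m\ne0}\omega(\mathbf m)f(\mathbf mM)\,dm_X(M).
$$
As a functional of $f$, this is a $G$-invariant measure on $\mathbb R^d\setminus\{0\}$. It is locally finite because $\Delta$ is integrable. It is therefore a constant multiple of Lebesgue measure.

To find the constant, let $f$ be the indicator of a centred ball divided by its volume, and let the radius tend to infinity. The inner sum tends to $\nu^2$ for each $M$, and is $O(\Delta(M))$. By dominated convergence the constant is $\nu^2$. ∎

Apply this to the indicator of $\mathfrak C(D_1)\times\mathfrak C(D_2)$. The pairs $\mathbf p\ne\mathbf p'$ contribute $\operatorname{vol}D_1\operatorname{vol}D_2$ to the second moment. By (4.1), the pairs $\mathbf p=\mathbf p'$ contribute $\operatorname{vol}(D_1\cap D_2)$. This proves (c).

For (d), put $S(R)=\sum_{r\ge R}rE(r,D)$. By (4.2), $\mathcal N(g,\mathfrak C(D))\ge R$ forces $\Delta(M)\gg R$. Hence (4.1) and (7.1) give $S(R)\ll R^{-d}$.

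For the reverse bound, choose a ball $\mathfrak B$ of radius $r_0$ whose concentric double lies in $\mathfrak C(D)$. The lattices $\mathbb Z^dM$ with a non-zero vector $\mathbf y$ of length less than $r_0/(qR)$ have measure $\gg R^{-d}$; see [12, §7]. For such $M$, each point $\mathbf v\in\mathcal Pg\cap\mathfrak B$ gives more than $R$ points $\mathbf v+jq\mathbf y$, $0\le j\le R$, of $\mathcal Pg\cap\mathfrak C(D)$. Applying (4.1) to $\mathfrak B$, we obtain $S(R)\gg R^{-d}$.

Finally, for any $C>1$,
$$
\frac{S(R)-S(CR)}{CR}\le\sum_{r\ge R}E(r,D)\le\frac{S(R)}R.
$$
A sufficiently large fixed $C$ gives (d).

## 8. Proof of Theorems 2.1 and 2.2

Regard $\lambda$ as a measure on $[0,1)^{d-1}$. We first note that the law of $\Gamma'g_N(\mathbf x)$ converges weakly to $m_{X'}$. Indeed, $\mathbf a(\mathbf x)$ has an absolutely continuous law. Divide the cube into small pieces on which $h(\mathbf x)$ is nearly constant, and apply Proposition 6.1 on each piece. The claim follows from the right invariance of $m_{X'}$ and the uniform continuity of functions in $C_c(X')$.

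Let $\mathfrak C=\mathfrak C(D_j)$. By Lemma 4.1, for large $N$ we have $\mathcal N_N(D_j,\mathbf x)=\mathcal N(g_N(\mathbf x),\mathfrak C)$ unless $\Gamma'g_N(\mathbf x)$ lies in
$$
Z_\epsilon=\{g\in X':\mathcal Pg\cap\partial_\epsilon\mathfrak C\ne\emptyset\}.
$$
This set is closed. By (4.1) its measure is at most $\nu\operatorname{vol}\partial_\epsilon\mathfrak C$, which tends to zero with $\epsilon$. So the two counts agree with probability tending to one. Moreover, $\mathcal N(\cdot,\mathfrak C)$ is locally constant outside the closed null set $Z_0$. Theorem 2.1 follows, with the limit (4.4).

The matrices $h(\mathbf x)$ range over a compact set. Lemma 4.1 and (4.2) therefore give
$$
\mathcal N_N(D_j,\mathbf x)\ll\Delta\big(M_T(\mathbf a(\mathbf x))\big).
$$
The map $\mathbf x\mapsto\mathbf a(\mathbf x)$ is injective with constant Jacobian, and sends the cube to a bounded set. If $\lambda$ has bounded density, Proposition 5.1 yields
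$$
\lambda\{\mathbf x:\max_j\mathcal N_N(D_j,\mathbf x)>R\}\ll R^{-d}
$$
uniformly in $N$. Since $\eta_1+\cdots+\eta_m<d$, the integrands in Theorem 2.2 are uniformly integrable. That theorem now follows from Theorem 2.1. ∎

## 9. Proof of Theorem 1.1 and Corollary 2.4

Let $B_s\subset\mathbb R^{d-1}$ be the closed ball of radius $s$ about the origin.

### 9.1. Proof of Theorem 1.1

For a test set $D'$, put
$$
f_{D'}(\mathbf v)=\frac{\operatorname{vol}(B_\epsilon\cap(D'-\mathbf v))}{\operatorname{vol}B_\epsilon},\qquad
Q_N(D')=\frac1N\sum_{\substack{m,n\le N\\m\ne n}}\ \sum_{\mathbf l\in\mathbb Z^{d-1}}f_{D'}\Big(\frac{\mathbf x_n-\mathbf x_m+\mathbf l}{\delta}\Big).
$$
For large $N$, expanding both counting functions gives
$$
\int\mathcal N_N(B_\epsilon,\mathbf x)\,\mathcal N_N(D',\mathbf x)\,d\mathbf x=\operatorname{vol}(B_\epsilon\cap D')+Q_N(D')\operatorname{vol}B_\epsilon.
$$
By Corollary 2.3, $Q_N(D')\to\operatorname{vol}D'$.

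Given a test set $D$, choose test sets $D^\pm$ with volumes as close as desired to $\operatorname{vol}D$, and $\epsilon>0$, such that
$$
D^-+B_\epsilon\subset D,\qquad D+B_\epsilon\subset D^+.
$$
Then $f_{D^-}\le1_D\le f_{D^+}$. So $Q_N(D^-)\le R_N^2(D)\le Q_N(D^+)$ for large $N$, and $R_N^2(D)\to\operatorname{vol}D$. ∎

### 9.2. Proof of Corollary 2.4

Let $P_N(s)$ be the proportion of $n\le N$ with $\sigma_{n,N}>s\delta$. For $0<\epsilon<s$, put
$$
V_N(\epsilon,s)=\frac{\operatorname{vol}\{\mathbf x:\mathcal N_N(B_\epsilon,\mathbf x)=\mathcal N_N(B_s,\mathbf x)=1\}}{\operatorname{vol}B_\epsilon}.
$$
Split this event according to the index of its unique point. The triangle inequality gives
$$
P_N(s+\epsilon)\le V_N(\epsilon,s)\le P_N(s-\epsilon).
$$
By Theorem 2.1, $V_N(\epsilon,s)$ has a limit $V(\epsilon,s)$. By Theorem 1.1,
$$
P_N(s-\epsilon)-P_N(s+\epsilon)\le R_N^2(B_{s+\epsilon}\setminus B_{s-\epsilon})=O_s(\epsilon)+o(1).
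$$
Hence $P(s)$ exists, is continuous, and equals $\lim_{\epsilon\to0}V(\epsilon,s)$.

It remains to bound $V(\epsilon,s)$ from below for $s\ge1$. The implied constants below do not depend on $s$, $\epsilon$ or $c$. Choose a diagonal $M_0\in G$ with
$$
q^{-1}\mathbb Z^dM_0=3\mathbb Z\times c_1\mathbb Z^{d-1},\qquad c_1>0.
$$
Let $c>0$ be a small constant. Consider $g=(1,\boldsymbol\xi)M_0h$, where $h\in G$ satisfies $\|h-1\|\le c$ and $|h_{j1}|\le c/s$ for $j\ge2$. We claim that any point $\mathbf v\in\mathcal Pg\cap\mathfrak C(B_s)$ with $v_1\le c/s$ is the only point of $\mathcal Pg$ in $\mathfrak C(B_s)$.

Suppose that $\mathbf v+\mathbf y$ is another. Then $\mathbf y=\mathbf mh$ with $0\ne\mathbf m\in3\mathbb Z\times c_1\mathbb Z^{d-1}$. We have $\|\mathbf m\|\ll s$, so $y_1=m_1h_{11}+O(c)$. As $|y_1|\le1$, this forces $m_1=0$, and then $|y_1|\ll c\|\mathbf m\|/s$. Both points lie in the cone, so
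$$
\|\mathbf m\|\ll\|(y_2,\ldots,y_d)\|\le\kappa s\,(2v_1+|y_1|)\ll c+c\|\mathbf m\|.
$$
For small $c$ this contradicts $\|\mathbf m\|\ge c_1$, which proves the claim.

Fix such a $c$. By the claim and (4.1), for each admissible $h$ the event
$$
\mathcal N(g,\mathfrak C(B_\epsilon))=\mathcal N(g,\mathfrak C(B_s))=1
$$
has probability at least $(c/s)^d\operatorname{vol}B_\epsilon$ with respect to $\boldsymbol\xi$. The admissible points $\Gamma M_0h$ form a set of measure $\gg_c s^{-(d-1)}$ in $X$. Thus $V(\epsilon,s)\gg_c s^{-(2d-1)}$ uniformly in $\epsilon$. ∎
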